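\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Oacc}{OPT_{\mathrm{acc}}}
\newcommand{\Osw}{OPT_{\mathrm{sw}}}
\newcommand{\Odel}{OPT_{\mathrm{del}}}

\title{Improved Bounds for List Update with Delays or Time Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textbf{List Update with Time Windows}, requests for the elements of a list arrive online and must be served by their deadlines. Accessing a prefix of the list costs its length and serves all the requests waiting in it, and swapping two adjacent elements costs $1$. In \textbf{List Update with Delays}, each request has a delay function instead of a deadline. Azar, Lewkowicz and Vainstein introduced these problems and gave deterministic algorithms with competitive ratios $24$ and $336$, respectively.

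We give a deterministic $10$-competitive algorithm for time windows. It moves a requested element only halfway to the front, so that requests which the optimum serves together overtake disjoint sets of elements. For delays we give a deterministic algorithm with ratio $151/7<21.6$. With randomization the two ratios drop to $9$ and $11$. All four algorithms are non-clairvoyant. We also prove lower bounds of $4$ for deterministic algorithms and $\eu\approx2.718$ for randomized ones, which hold for both problems and even with clairvoyance.
\end{abstract}

\section{Introduction}

In the classical \textbf{List Update} problem, an online algorithm maintains an ordered list. It pays the position of each requested element, and it may swap adjacent elements at unit cost in order to make future requests cheaper. Each request is served on arrival and is paid for separately, although a search for one element walks past all the elements before it.

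Azar, Lewkowicz and Vainstein~\cite{ALV} proposed two variants in which requests may wait and share a search. In \textbf{List Update with Time Windows}, a request may be served at any time between its arrival and its deadline, and one pass over a prefix serves every request waiting in that prefix. In \textbf{List Update with Delays}, a waiting request accumulates a penalty according to its own non-decreasing function. This includes the prize collecting variant, where missing a deadline has a fixed price.

An algorithm for these problems has to decide both how far to search and how to reorder the list. Each task alone admits a competitive ratio of at most $5$. For their combination, the best ratios known to us are the $24$ and $336$ of~\cite{ALV}. That paper asks for better upper bounds, for better lower bounds, and whether randomization can improve its guarantees. We make progress on all three questions.

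\subsection{Our Results}
We prove the following.
\begin{itemize}
\item For time windows, there is a deterministic $10$-competitive algorithm (Theorem~\ref{thm:tw}). Our analysis of this algorithm is tight (Proposition~\ref{prop:tight}).
\item For delays, there is a deterministic $\frac{151}{7}$-competitive algorithm (Theorem~\ref{thm:delay}).
\item Against an oblivious adversary, there are randomized algorithms with ratio $9$ for time windows and $11$ for delays (Theorems~\ref{thm:twrand} and~\ref{thm:delayrand}).
\item For both problems, no deterministic algorithm has a ratio below $4$, and no randomized algorithm has a ratio below $\eu$ (Theorem~\ref{thm:lower}).
\end{itemize}
The upper bounds have no additive term and need no advance knowledge of deadlines or delays. The lower bounds allow both.

For \textbf{time windows}, when a deadline expires at position $x$, the algorithm accesses the first $2x-1$ elements, as in~\cite{ALV}. It then moves the requested element to position $\lfloor x/2\rfloor+1$ rather than to the front.

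For \textbf{delays}, the deterministic algorithm cuts the list into blocks whose sizes grow by a factor of $3$. One counter per block decides when to access, and one counter per element decides when to move that element to the front. The randomized algorithm needs no counters: it gives each request a random deadline and runs the algorithm for time windows.

\subsection{Previous Work}
Sleator and Tarjan~\cite{ST} analyzed Move-to-Front by counting inversions. They also showed that moving the requested element a constant fraction of the way to the front is constant competitive in the classical problem. When all swaps are paid for, as they are here, Reingold, Westbrook and Sleator~\cite{RWS} proved a deterministic lower bound of $3$, and Basiak et al.~\cite{Basiak} gave an upper bound of $3.3904$. That lower bound applies to our problems as well. Moving an element only after a counter fills, or only with some probability, is a standard device~\cite{RWS}. So is analyzing each pair of elements separately~\cite{BM,Irani}.

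If the list cannot be reordered, our problems become aggregation on a line. With deadlines, Bienkowski et al.~\cite{MLA} showed that doubling is $4$-competitive and that this is optimal. With delays, the algorithm \textsc{Balance}~\cite{Chain} uses a geometric grid of thresholds and is $5$-competitive; our blocks follow this idea. Lu, Ren, Liu and Tang~\cite{Line} proved randomized upper and lower bounds of $\eu+1$ and $\eu$ for the line with delays. The constants $4$ and $\eu$ are those of online bidding~\cite{Bidding}. Our lower bounds adapt these constructions, and the new step is to show that reordering does not help against them. Exponential timers were used for matching with delays by Emek, Kutten and Wattenhofer~\cite{EKW}.

The closest work is~\cite{ALV}. From it we take triggering requests, the access depth $2x-1$, element counters, and the idea of charging the swaps by which the optimum moves a requested element backwards. Recently, Ai, Li and Stein~\cite{ALS} and Lu, Ren and Liu~\cite{PerPage} obtained small constants in models where an access serves only one request or only one element. Their guarantees do not transfer to shared accesses, and both papers quote $24$ and $336$ for the problems studied here.

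\subsection{Our Techniques}
\textbf{List Update with Time Windows}: One access of the optimum, of depth $y$, may serve many requests that the online algorithm later serves one by one, at geometrically growing positions. Under Move-to-Front, each of these requests may overtake the same $y$ elements, and this repetition is expensive in the analysis of~\cite{ALV}.

Moving halfway removes the repetition. Suppose that a request at position $x$ is still waiting at its deadline. Then no earlier step of the algorithm changed the positions beyond $x/2$ since it arrived. Hence the elements that it overtakes were already determined when the optimum served it. Moreover, requests that the optimum serves together overtake disjoint sets, so an access of depth $y$ is charged for at most $y$ exchanges. A count over pairs bounds all remaining exchanges, and no potential function is needed.

\textbf{List Update with Delays}: With random deadlines, the expected delay of a request equals the expected length of the segment assigned to it in the analysis above. So that analysis applies almost unchanged.

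A deterministic algorithm instead collects delay in element counters over long periods, during which the list changes. Here we first bound the whole cost by a multiple of the delay paid. We then give each unit of delay a weight that measures how many inversions the next move of its element creates or removes. The weight is negative if the element is much deeper in the online list than in the optimal one. The block counters limit how much delay of positive weight can be charged to one access of the optimum.

\section{The Model for Time Windows and Delays}

The list has $n$ elements. The online algorithm $ALG$ and the offline optimum $OPT$ start from the same order. An input $\sigma$ consists of finitely many requests, and request $r_k$ arrives at time $a_k$ and asks for the element $e_k$. A request is \textbf{active} in a solution from its arrival until that solution serves it.

There are two instantaneous operations. A \textbf{swap} of two adjacent elements costs $1$. An \textbf{access of depth $\ell$} costs $\ell$ and serves all active requests for the first $\ell$ elements. A depth larger than $n$ is read as $n$.

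With \textbf{time windows}, $r_k$ must be served by its deadline $q_k\ge a_k$. With \textbf{delays}, $r_k$ has a continuous non-decreasing function $d_k$ with $d_k(a_k)=0$. Serving it at time $t$ adds $d_k(t)$ to the cost, and never serving it adds $\sup_t d_k(t)$. A \textbf{non-clairvoyant} algorithm learns a deadline only when it is reached, and knows a delay function only up to the current time.

\begin{definition}
We write $OPT(\sigma)=\Oacc+\Osw+\Odel$ for the access, swap and delay costs of $OPT$. With time windows, $\Odel=0$.
\end{definition}

Events that happen at the same time are ordered as follows: first arrivals, then the operations of $OPT$, then those of $ALG$.

\begin{remark}
Delay functions with jumps, as in prize collecting, are handled under the convention that a jump at time $t$ is revealed at $t$ and is avoided by serving the request at $t$. Stretch the instant $t$ into an interval over which the jumps accumulate linearly. Simulate the algorithm on this interval, and perform all of its operations at time $t$. The real cost is at most the simulated cost, and stretching does not increase the optimum. Hence our upper bounds carry over.
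\end{remark}

\section{The Algorithm for Time Windows}

\begin{definition}
When active requests reach their deadline, the \textbf{trigger} is one of them whose element is farthest from the front.
\end{definition}

The algorithm has a parameter $p\in(0,1]$ and is deterministic for $p=1$.

\begin{algorithm}[H]
\caption{Move Halfway}\label{alg:tw}
\begin{algorithmic}[1]
\Statex \textbf{Upon} the deadline of an active request \textbf{do}:
\State $x\gets$ the position of the element requested by the trigger
\State Access the first $2x-1$ elements
\State With probability $p$, move that element forward to position $\lfloor x/2\rfloor+1$
\end{algorithmic}
\end{algorithm}

We call one execution of these lines a \textbf{step}. A step serves all the requests whose deadline is the current time. Thus the solution is feasible, and steps take place at distinct times. The following theorems are proved in Appendix~\ref{app:tw}.

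\begin{theorem}\label{thm:tw}
For $p=1$ and every input $\sigma$, Algorithm~\ref{alg:tw} satisfies
\[ALG(\sigma)\le 10\cdot\Oacc+5\cdot\Osw\le10\cdot OPT(\sigma).\]
\end{theorem}

\begin{theorem}\label{thm:twrand}
For $p=\frac12$ and every input $\sigma$, Algorithm~\ref{alg:tw} satisfies $\E[ALG(\sigma)]\le9\cdot OPT(\sigma)$.
\end{theorem}

\section{The Algorithms for Delays}

We begin with the deterministic algorithm. For $0\le i\le\lfloor\log_3n\rfloor$, \textbf{block $i$} consists of the positions $x\le n$ with $3^i\le x<3^{i+1}$. The algorithm keeps two kinds of counters, all initially $0$.
\begin{itemize}
\item The \textbf{block counter} $BC_i$ grows with the delay incurred by active requests whose elements are currently in block $i$.
\item The \textbf{element counter} $EC_e$ grows with the delay incurred by active requests for $e$.
\end{itemize}
Each unit of delay therefore enters exactly one counter of each kind. Let
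\[\tau=\frac49,\qquad\theta=\frac{16}{27}.\]

\begin{algorithm}[H]
\caption{Blocks and Counters}\label{alg:delay}
\begin{algorithmic}[1]
\Statex \textbf{Upon} $BC_i=\tau\cdot3^i$ (a \textbf{block event} on $i$) \textbf{do}:
\State Access the first $3^{i+1}-1$ elements
\State $BC_i\gets0$
\Statex \textbf{Upon} $EC_e=\theta\cdot x$, where $x$ is the current position of $e$ (an \textbf{element event} on $e$) \textbf{do}:
\State Move $e$ to the front, and then access the first element
\State $EC_e\gets0$
\end{algorithmic}
\end{algorithm}

Simultaneous events are handled one at a time, in any order, and the conditions are checked again after each one. The following theorem is proved in Appendix~\ref{app:delay}.

\begin{theorem}\label{thm:delay}
For every input $\sigma$, Algorithm~\ref{alg:delay} satisfies $ALG(\sigma)\le\frac{151}{7}\cdot OPT(\sigma)$.
\end{theorem}

The randomized algorithm creates its own deadlines. It can recognize each of them when it is reached, which is all that Algorithm~\ref{alg:tw} requires.

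\begin{algorithm}[H]
\caption{Random Deadlines}\label{alg:rand}
\begin{algorithmic}[1]
\Statex \textbf{Upon} the arrival of $r_k$, with $e_k$ at position $x_k$, \textbf{do}:
\State Draw an independent exponential random variable $Z_k$ with mean $1$
\State Let $q_k$ be the first time at which $d_k$ reaches $\lceil x_k/2\rceil\cdot Z_k$, or $\infty$ if there is none
\Statex Serve the requests by Algorithm~\ref{alg:tw}, with $p=\frac12$ and the deadlines $q_k$
\end{algorithmic}
\end{algorithm}

The following theorem is proved in Appendix~\ref{app:rand}.

\begin{theorem}\label{thm:delayrand}
For every input $\sigma$, Algorithm~\ref{alg:rand} satisfies $\E[ALG(\sigma)]\le11\cdot OPT(\sigma)$.
\end{theorem}

\section{Charging Schemes for Time Windows and Delays}

This section defines the quantities used in the proofs and explains their roles.

\subsection{Time Windows}\label{sec:chargetw}
Fix a run of Algorithm~\ref{alg:tw}. We do not assume here that $OPT$ meets the deadlines, so the definitions also apply to Algorithm~\ref{alg:rand}.

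\begin{definition}
Let $R$ be the set of indices of the triggers. For $k\in R$, \emph{step $k$} is the step at time $q_k$, and $x_k$ is the position of $e_k$ just before it. The \textbf{segment} $S_k$ is the set of elements in positions $\lfloor x_k/2\rfloor+1,\dots,x_k$ at that moment, and $\ell_k=|S_k|=\lceil x_k/2\rceil$. Let $M\subseteq R$ be the set of steps in which the algorithm chooses to move.
\end{definition}

In a step $k\in M$, the element $e_k$ overtakes exactly the other $\ell_k-1$ elements of $S_k$. We compare these exchanges with one particular list of $OPT$.

\begin{definition}
A trigger $r_k$ is \textbf{covered} if $OPT$ serves it no later than $q_k$. Its \textbf{reference list} is the list of $OPT$ at the access that serves $r_k$ if it is covered, and at step $k$ otherwise. Let $G_k$ consist of $e_k$ and the elements of $S_k$ that precede $e_k$ in the reference list, and let $g_k=|G_k|$.
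\end{definition}

The cost of step $k$ is at most $5\ell_k$. We will bound the sum of the $\ell_k$ in terms of the $g_k$, and charge the $g_k$ of covered triggers to the accesses of $OPT$.

\subsection{Delays}\label{sec:chargedelay}
Fix the run of Algorithm~\ref{alg:delay}.

\begin{definition}
The element events on $e$ cut the run into \textbf{cycles} of $e$. A \textbf{complete} cycle ends with such an event. The \textbf{last} cycle of $e$ continues forever. For a cycle $c$ of $e$ we define:
\begin{itemize}
\item $D_c$, the delay that $ALG$ pays for requests for $e$ during $c$;
\item $\mu_c$, the number of swaps during $c$ in which $OPT$ moves $e$ backwards;
\item $x_c$, the position of $e$ in the list of $ALG$ at the end of $c$;
\item $I_c$ and $N_c$, the numbers of elements that precede $e$ in the list of $ALG$ at the end of $c$ and that, respectively, follow and precede $e$ in the list of $OPT$ at that moment.
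\end{itemize}
For a complete cycle, the end is the moment just before $e$ is moved. For a last cycle, we use the final lists.
\end{definition}

Note that $x_c=I_c+N_c+1$. The move that ends a complete cycle removes $I_c$ inversions between the two lists and creates $N_c$.

\begin{definition}
The \textbf{balance} and the \textbf{weight} of a cycle $c$ are
\[\beta_c=\frac{I_c-N_c+2\mu_c}{x_c},\qquad w_c=1-\frac97\,\beta_c.\]
\end{definition}

The total delay $D$ paid by $ALG$ then splits as
\begin{equation}\label{eq:split}
D=\sum_cD_cw_c+\frac97\sum_cD_c\beta_c.
\end{equation}
We will charge the first sum to the accesses and the delay of $OPT$, and the second to its swaps.

\section{Conclusion and Open Problems}
\begin{itemize}
\item For time windows, the best deterministic ratio lies in $[4,10]$ and the best randomized ratio in $[\eu,9]$.
\item For delays, the corresponding ranges are $[4,\frac{151}{7}]$ and $[\eu,11]$.
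\item Open problems: None of these gaps is closed. By Proposition~\ref{prop:tight}, a deterministic ratio below $10$ requires a different algorithm. Our lower bounds use an offline solution that never swaps, and we do not know whether reordering makes the problems harder than aggregation on a line. It would also be interesting to derandomize Algorithm~\ref{alg:rand} with a smaller loss, and to determine whether clairvoyance helps.
\end{itemize}

\appendix

\section{The Analysis of the Algorithm for Time Windows}\label{app:tw}

We use the notation of Section~\ref{sec:chargetw}. The first three lemmas hold for every outcome of the random choices, whether or not $OPT$ meets the deadlines. We start by showing that the segment of a trigger stays in place throughout its time window.

\begin{lemma}\label{lem:frozen}
Let $k\in R$. Every step $j$ with $a_k\le q_j<q_k$ satisfies $x_j\le\lfloor x_k/2\rfloor$. Consequently, from the arrival of $r_k$ until step $k$, the elements in positions beyond $\lfloor x_k/2\rfloor$ do not move.
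\end{lemma}
\begin{proof}
Such a step does not serve $r_k$, so $e_k$ is then at a position larger than $2x_j-1$. The step changes only positions up to $x_j$, so it does not move $e_k$. Hence $e_k$ is at position $x_k$ from the arrival of $r_k$ until step $k$. It follows that $2x_j\le x_k$ for every such step.
\end{proof}

Next we show that an access of $OPT$ is charged at most once for each element it reaches.

\begin{lemma}\label{lem:access}
We have $\sum_{k\in R,\ r_k\text{ covered}}g_k\le\Oacc$.
\end{lemma}
\begin{proof}
Fix an access of $OPT$, of depth $y$ at time $t$. Let $r_j$ and $r_k$ be two covered triggers that it serves, with $q_j<q_k$. Both time windows contain $t$, so $a_k\le t\le q_j<q_k$. By Lemma~\ref{lem:frozen}, $x_j\le\lfloor x_k/2\rfloor$. By the same lemma, at the moment of the access $S_j$ occupies the positions in $(\lfloor x_j/2\rfloor,x_j]$ of the list of $ALG$, and $S_k$ occupies those in $(\lfloor x_k/2\rfloor,x_k]$. Thus $S_j$ and $S_k$ are disjoint.

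The sets $G_k$ of the covered triggers served by this access are therefore pairwise disjoint. Each of them lies among the first $y$ elements of the list of $OPT$, so their sizes sum to at most $y$. Summing over the accesses proves the lemma.
\end{proof}

The remaining exchanges are bounded pair by pair.

\begin{lemma}\label{lem:pairs}
We have $\sum_{k\in M}\ell_k\le2\sum_{k\in M}g_k+\Osw$.
\end{lemma}
\begin{proof}
Suppose that $e_k$ overtakes an element $v$ in step $k$. Call this exchange \emph{good} if $v\in G_k$, and \emph{bad} otherwise. An exchange is bad exactly when the reference list orders the two elements as $ALG$ does after the exchange. Step $k\in M$ makes $g_k-1$ good exchanges and $\ell_k-g_k$ bad ones.

Fix a pair $\{u,v\}$, and let $k_1,\dots,k_s$ be the steps that exchange it, in chronological order. We claim that $q_{k_{i-1}}<a_{k_i}$ for $i\ge2$. Otherwise step $k_{i-1}$ would move $u$ and $v$, which both belong to $S_{k_i}$, after the arrival of $r_{k_i}$ and before step $k_i$. This contradicts Lemma~\ref{lem:frozen}. The reference list of a trigger is taken within its time window, so the reference lists of $k_1,\dots,k_s$ appear in this order in the run of $OPT$.

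We now assign each bad exchange $k_i$ of the pair as follows.
\begin{itemize}
\item If $i=1$, its reference list orders $u,v$ differently from the initial list. We assign it to a swap of $u,v$ that $OPT$ made before this reference list.
\item If $i\ge2$ and the exchange $k_{i-1}$ is bad, the two reference lists order $u,v$ differently. We assign it to a swap of $u,v$ that $OPT$ made between them.
\item If $i\ge2$ and the exchange $k_{i-1}$ is good, we assign it to that exchange.
\end{itemize}
No swap and no good exchange is used twice. Summing over all pairs gives
\[\sum_{k\in M}(\ell_k-g_k)\le\sum_{k\in M}(g_k-1)+\Osw,\]
which implies the lemma.
\end{proof}

We can now prove both theorems. Write $\Lambda=\sum_{k\in R}\ell_k$. The access in step $k$ costs at most $2x_k-1\le4\ell_k$, and the move, if it is made, costs less than $\ell_k$.

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Here $M=R$. Every trigger is covered, because $OPT$ meets the deadlines. Lemmas~\ref{lem:access} and~\ref{lem:pairs} give $ALG(\sigma)\le5\Lambda\le5(2\cdot\Oacc+\Osw)$.
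\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twrand}]
Give each request its own fair coin, which is used only if the request becomes a trigger. The solution $OPT$ is fixed. Whether $k\in R$, and the values $\ell_k$ and $g_k$, are determined before the coin of $r_k$ is used. Therefore
\[\E\sum_{k\in M}\ell_k=\tfrac12\,\E[\Lambda],\qquad\E\sum_{k\in M}g_k=\tfrac12\,\E\sum_{k\in R}g_k.\]
Taking expectations in Lemma~\ref{lem:pairs} and multiplying by $2$ yields
\begin{equation}\label{eq:coin}
\E[\Lambda]\le2\,\E\sum_{k\in R}g_k+2\cdot\Osw.
\end{equation}
All triggers are covered, so $\E[\Lambda]\le2\cdot OPT(\sigma)$ by Lemma~\ref{lem:access}. The expected cost of accesses and swaps is at most $(4+\frac12)\E[\Lambda]\le9\cdot OPT(\sigma)$.
\end{proof}

Finally, we show that the constant in Theorem~\ref{thm:tw} is exact for this algorithm.

\begin{proposition}\label{prop:tight}
For $p=1$, Algorithm~\ref{alg:tw} is not $\rho$-competitive for any $\rho<10$.
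\end{proposition}
\begin{proof}
Let $N=2^h$ and $n=2N$. The input consists of rounds $t=0,1,2,\dots$, which are disjoint in time. In each round, requests arrive together for the elements that $ALG$ holds in positions $2,4,\dots,2^h$, with increasing deadlines. Each of them is a trigger, and the step at position $2^i$ cyclically shifts the elements in the positions $(2^{i-1},2^i]$. A round costs
\[\sum_{i=1}^h\bigl((2^{i+1}-1)+(2^{i-1}-1)\bigr)=5(N-1)-2h.\]

The element requested at position $2^i$ in round $t$ depends only on $t\bmod2^{i-1}$. Call it $v(i,t\bmod2^{i-1})$. Make these $N-1$ elements into a complete binary tree, where $v(i,a)$ has children $v(i+1,a)$ and $v(i+1,a+2^{i-1})$. Each round requests a path from the root to a leaf, and each leaf is used once in every $N/2$ rounds.

An offline solution can pay $O(n^2)$ once to place the tree at the front of its list in preorder. It then serves each round with one access to the leaf. The positions of a leaf and of its mirror image sum to $N-1+h$, so a round costs $(N-1+h)/2$ on average. Letting the number of rounds and then $h$ tend to infinity gives the ratio $10$.
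\end{proof}

\section{The Analysis of the Algorithms for Delays}

\subsection{The Deterministic Algorithm}\label{app:delay}

We use the notation of Section~\ref{sec:chargedelay}. An element moves forward only in its own element event, and that event serves all its active requests. Hence the position of an element never decreases within a cycle. Since delay accumulates continuously, no counter ever exceeds its threshold. In particular,
\begin{equation}\label{eq:cycle}
D_c=\theta x_c\ \text{ for a complete cycle},\qquad D_c\le\theta x_c\ \text{ for a last cycle}.
\end{equation}
All the delay that $ALG$ pays for one request lies in one cycle, so it is at most $\theta n$. Thus $D$ is finite. Each event removes at least $\min\{\tau,\theta\}$ from a counter, so there are finitely many events and the final lists are well defined.

We first reduce the theorem to a bound on $D$.

\begin{lemma}\label{lem:cost}
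We have $ALG(\sigma)\le\frac{151}{16}\,D$.
\end{lemma}
\begin{proof}
A block event on $i$ costs less than $3^{i+1}$ and removes $\tau3^i$ from a block counter. An element event at position $x$ costs $(x-1)+1=x$ and removes $\theta x$ from an element counter. The counters of each kind receive $D$ in total. Hence
\[ALG(\sigma)\le\Bigl(1+\frac3\tau+\frac1\theta\Bigr)D=\Bigl(1+\frac{27}4+\frac{27}{16}\Bigr)D=\frac{151}{16}\,D.\qedhere\]
\end{proof}

The next lemma handles the second sum in~\eqref{eq:split}.

\begin{lemma}\label{lem:balance}
We have $\sum_cD_c\beta_c\le3\theta\cdot\Osw$.
\end{lemma}
\begin{proof}
Consider the number of pairs that $ALG$ and $OPT$ order differently. It starts at $0$, and a swap of $OPT$ increases it by at most $1$. The move that ends a complete cycle $c$ changes it by $N_c-I_c$. Its final value is $\sum_{c\text{ last}}I_c$, as we see by counting each such pair at the element that is later in the list of $ALG$. Therefore
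\[\sum_{c\text{ complete}}(I_c-N_c)+\sum_{c\text{ last}}I_c\le\Osw.\]
Each swap moves one element backwards, so $\sum_c\mu_c=\Osw$. By~\eqref{eq:cycle}, a complete cycle has $D_c\beta_c=\theta(I_c-N_c+2\mu_c)$, and a last cycle has
\[D_c\beta_c\le\frac{D_c}{x_c}(I_c+2\mu_c)\le\theta(I_c+2\mu_c).\]
Summing over all cycles proves the lemma.
\end{proof}

For the first sum in~\eqref{eq:split} we need two facts. One bounds the weights, and the other bounds the delay that a set of waiting requests can incur in each block.

\begin{lemma}\label{lem:weight}
Every cycle $c$ has $w_c\le\frac{16}7$. Suppose further that $OPT$ serves $r_k$ by an access of depth $y$, and that at some later moment $r_k$ is active in $ALG$ and $e_k$ is in block $i$. If $c$ is the cycle of $e_k$ at that moment, then
\[w_c\le\frac17\Bigl(\frac{18y}{3^i}-2\Bigr).\]
\end{lemma}
\begin{proof}
Since $N_c\le x_c$, we have $\beta_c\ge-1$, which gives the first claim.

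For the second claim, no element event on $e_k$ took place between the arrival of $r_k$ and the given moment, since it would have served $r_k$. Hence the access of $OPT$ lies within $c$. At the end of $c$, the position of $e_k$ in the list of $OPT$ is therefore at most $y+\mu_c$, so $N_c+1\le y+\mu_c$. It follows that
\[I_c-N_c+2\mu_c=x_c-1-2N_c+2\mu_c\ge x_c-2y.\]
Positions do not decrease within a cycle, so $x_c\ge3^i$. Thus $\beta_c\ge1-2y/3^i$, and substituting this in the definition of $w_c$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:block}
Fix a time $t$ and a block $i$. Consider the requests that arrive no later than $t$. The total delay that $ALG$ pays for them after $t$, while their elements are in block $i$, is at most $\tau3^i$.
\end{lemma}
\begin{proof}
From time $t$ until the first block event on $i$ at time $t$ or later, $BC_i$ is not reset. So the delay incurred in block $i$ during this period is at most $\tau3^i$. If there is no such event, we are done. Otherwise, each of the given requests that remains active after the event is at a position of at least $3^{i+1}$. Its element does not move forward until the element event that serves it. Hence it incurs no further delay in block $i$.
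\end{proof}

\begin{lemma}\label{lem:weighted}
We have $\sum_cD_cw_c\le\frac{16}7\cdot\Odel+\frac{36\tau}7\cdot\Oacc$.
\end{lemma}
\begin{proof}
The left side is the delay paid by $ALG$, where each unit is counted with the weight of its cycle. The delay that requests incur while they are also active in $OPT$ totals at most $\Odel$. By Lemma~\ref{lem:weight}, it contributes at most $\frac{16}7\cdot\Odel$.

Assign all other delay to the access of $OPT$ that served the request. Fix such an access, of depth $y$, and let $u=3^j$ satisfy $u\le y<3u$. By Lemma~\ref{lem:block}, at most $\tau3^i$ of the delay assigned to it is incurred in block $i$. Lemma~\ref{lem:weight} bounds the contributions of the blocks as follows.
\begin{itemize}
\item The blocks $i\le j$ together contribute at most $\frac{16}7\tau\sum_{i\le j}3^i\le\frac\tau7\cdot24u$.
\item Block $j+1$ contributes at most $\frac\tau7(18y-6u)$.
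\item Block $j+2$ contributes at most $\frac\tau7(18y-18u)$.
\item The blocks $i\ge j+3$ contribute at most $0$, because $18y<54u\le2\cdot3^i$ makes their weights negative.
\end{itemize}
In the second and third items we used $y\ge u$, which makes the bounds on the weights non-negative. The four bounds sum to $\frac{36\tau}7y$. Summing over the accesses proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
By~\eqref{eq:split} and Lemmas~\ref{lem:balance} and~\ref{lem:weighted},
\[D\le\frac{16}7\cdot\Odel+\frac{36\tau}7\cdot\Oacc+\frac{27\theta}7\cdot\Osw=\frac{16}7\cdot OPT(\sigma),\]
since $36\tau=27\theta=16$. Lemma~\ref{lem:cost} now gives $ALG(\sigma)\le\frac{151}7\cdot OPT(\sigma)$.
\end{proof}

\subsection{The Randomized Algorithm}\label{app:rand}

We return to the notation of Section~\ref{sec:chargetw}. For every request, let $\ell_k=\lceil x_k/2\rceil$, where $x_k$ is the position of $e_k$ on arrival. By Lemma~\ref{lem:frozen}, this agrees with the earlier definition for triggers.

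\begin{lemma}\label{lem:timer}
Let $D$ be the total delay paid by Algorithm~\ref{alg:rand}. Then
\[\E[D]=\E[\Lambda]\qquad\text{and}\qquad\E\sum_{k\in R,\ r_k\text{ not covered}}\ell_k\le\Odel.\]
\end{lemma}
\begin{proof}
Fix $k$, and condition on all the coins and all the variables $Z_j$ with $j\ne k$. This determines $\ell_k$. Consider the auxiliary run in which $r_k$ has no deadline, and let $\delta\in[0,\infty]$ be the delay paid for $r_k$ in that run. The real run agrees with it until $q_k$ or until $r_k$ is served, whichever comes first.

The auxiliary run has finitely many steps, at times that do not depend on $Z_k$. The equality $q_k=t$ implies $\ell_kZ_k=d_k(t)$, so with probability $1$ none of these times equals $q_k$. Hence, with probability $1$, we have $k\in R$ exactly when $\ell_kZ_k<\delta$, and the delay paid for $r_k$ is $\min\{\ell_kZ_k,\delta\}$. Its conditional expectation is
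\[\int_0^\delta\eu^{-z/\ell_k}\,dz=\ell_k\bigl(1-\eu^{-\delta/\ell_k}\bigr)=\ell_k\cdot\Pr[k\in R].\]
Removing the conditioning and summing over $k$ proves the first claim.

Now let $\delta^*$ be the delay that $OPT$ pays for $r_k$. If $r_k$ is a trigger that is not covered, then $\delta^*\ge d_k(q_k)=\ell_kZ_k$. Under the same conditioning, this has probability at most $1-\eu^{-\delta^*/\ell_k}\le\delta^*/\ell_k$. So $r_k$ contributes at most $\delta^*$ to the second expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delayrand}]
We bound $g_k$ by Lemma~\ref{lem:access} for covered triggers, and by $g_k\le\ell_k$ and Lemma~\ref{lem:timer} for the others. This gives $\E\sum_{k\in R}g_k\le\Oacc+\Odel$. The derivation of~\eqref{eq:coin} did not use that $OPT$ meets the deadlines, so $\E[\Lambda]\le2\cdot OPT(\sigma)$. The expected costs of accesses, swaps and delay are at most $4\E[\Lambda]$, $\frac12\E[\Lambda]$ and $\E[\Lambda]$, respectively. Their sum is at most $11\cdot OPT(\sigma)$.
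\end{proof}

\section{Lower Bounds}\label{app:lower}

\begin{theorem}\label{thm:lower}
For time windows and for delays, no deterministic algorithm has a competitive ratio below $4$, and no randomized algorithm has a competitive ratio below $\eu$ against an oblivious adversary. This holds for clairvoyant algorithms, even with an additive term that depends on $n$.
\end{theorem}

Let $c_1,\dots,c_n$ be the initial list. The input consists of $P$ phases. In a phase with start time $t$ and spacing $\delta$, one request for each $c_i$ arrives at time $t$, with deadline $t+i\delta$. We call the time $t+(i+\frac14)\delta$ \textbf{checkpoint $i$}. In the version with delays, the delay of this request is $0$ until $t+i\delta$, rises linearly to $n^3$ at checkpoint $i$, and is constant afterwards.

The adversary chooses a \textbf{stopping index} $T\in\{1,\dots,n\}$ for each phase. The next phase starts at time $t+(T+\frac12)\delta$ and has spacing $\delta/(2n+2)$. The intervals $[t,t+(n+1)\delta)$ of successive phases are nested, and all later phases start before $t+(T+1)\delta$.

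An offline solution can keep the initial list, access depth $T$ at the start of each phase, and access the whole list at the start of the last phase. It meets all deadlines and pays no delay. If the stopping indices are $T_1,\dots,T_P$, then
\begin{equation}\label{eq:offline}
OPT(\sigma)\le n+\sum_{j=1}^PT_j.
\end{equation}

Fix a deterministic algorithm and the history before some phase. Let $C(i)$ be the cost it pays from the start of the phase through checkpoint $i$ if no further phase is released. Since it is online, it pays $C(T)$ through checkpoint $T$ when the stopping index is $T$. These periods are disjoint for different phases. The next lemma shows that an algorithm with small cost must make a sequence of growing accesses, however it reorders its list.

\begin{lemma}\label{lem:bids}
Let $0<\eta<1$ and $1\le B<n^2$. Put $\kappa=\frac{1-\eta}{1+\eta}$ and $i_0=\lceil2B/\eta^2\rceil$. Suppose that $i_0\le n$ and that $C(i)\le Bi$ for all $i\le n$. Then there are integers $i_0<i_1<\dots<i_J\le n<i_{J+1}$ such that, for each $0\le j\le J$, the algorithm makes an access of depth at least $\kappa i_{j+1}$ in this phase by checkpoint $i_j$ and, if $j\ge1$, after checkpoint $i_{j-1}$.
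\end{lemma}
\begin{proof}
Let $b(i)$ be the largest depth accessed in the phase by checkpoint $i$. Since $C(i)<n^3$, the new requests for $c_1,\dots,c_i$ have been served by then, in either version. So each of these elements has been among the first $b(i)$ positions.

If $z=i-b(i)$ is positive, at least $z$ of them started the phase at distinct positions beyond $b(i)$. A swap moves one element forward by one position, so the algorithm made at least $1+\dots+z\ge z^2/2$ swaps. Hence $z\le\sqrt{2Bi}$, and
\[b(i)\ge(1-\eta)i\qquad\text{for }i_0\le i\le n.\]

As long as $i_j\le n$, define $i_{j+1}=\lfloor b(i_j)/(1-\eta)\rfloor+1$. We have $b(i_j)/(1-\eta)\ge i_j\ge1/\eta$, which gives $i_j<i_{j+1}\le b(i_j)/\kappa$. If $i_{j+1}\le n$, then $b(i_{j+1})\ge(1-\eta)i_{j+1}>b(i_j)$, so the access of depth $b(i_{j+1})$ takes place after checkpoint $i_j$. The accesses of depths $b(i_0),\dots,b(i_J)$ are as required.
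\end{proof}

What remains are the two standard calculations for online bidding~\cite{Bidding}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Deterministic algorithms.} Fix $0<\rho<4$, and choose $\eta$ so that $\rho'=\rho/\kappa<4$. We claim that, if $n$ is large enough in terms of $\rho$ and $\eta$, every phase has an index $T$ with $C(T)>\rho T$.

Suppose not, and apply Lemma~\ref{lem:bids} with $B=4$. Write $C_j=C(i_j)$ and $C_{-1}=0$. For $0\le j\le J$,
\[\kappa i_{j+1}\le C_j-C_{j-1}\le\rho i_j.\]
Thus $i_{j+1}<4i_j$, and so $J+1>\log_4(n/i_0)$. For $j<J$ we also get
\[C_{j+1}\le\rho i_{j+1}\le\rho'(C_j-C_{j-1}).\]
The ratios $u_j=C_{j+1}/C_j\ge1$ therefore satisfy $u_0\le\rho'$ and
\[u_j\le\rho'\Bigl(1-\frac1{u_{j-1}}\Bigr)\le\frac{\rho'}4\,u_{j-1},\]
where we used $1-1/u\le u/4$. It follows that $1\le u_{J-1}\le4(\rho'/4)^J$, which is false for large $n$. This proves the claim.

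The adversary stops every phase at such an index, so $ALG(\sigma)>\rho\sum_jT_j$. By~\eqref{eq:offline}, letting $P\to\infty$ rules out every ratio below $\rho$.

\emph{Randomized algorithms.} Fix $\rho<\eu$, and choose $\eta$ so that $\kappa\eu>\rho$. Draw the stopping indices independently with $\Pr[T\ge i]=1/i$ for $1\le i\le n$. Then $\E[T]=H_n$, the $n$-th harmonic number. Fix the random choices of the algorithm and the history before a phase, and let $X=\E[C(T)]$. We claim that $X\ge\rho H_n$ for large $n$.

We may assume that $X<3H_n$. Since $X\ge C(i)\Pr[T\ge i]=C(i)/i$, Lemma~\ref{lem:bids} applies with $B=3H_n$. Its $j$-th access is paid for whenever $T\ge i_j$. Using $z\ge\eu\ln z$, we get
\[X\ge\kappa\sum_{j=0}^J\frac{i_{j+1}}{i_j}\ge\kappa\eu\sum_{j=0}^J\ln\frac{i_{j+1}}{i_j}\ge\kappa\eu\ln\frac n{i_0}.\]
As $i_0=O(\log n)$, this is at least $\rho H_n$ for large $n$.

Hence $\E[ALG(\sigma)]\ge\rho PH_n$, while $\E[OPT(\sigma)]\le n+PH_n$ by~\eqref{eq:offline}. The distribution of $\sigma$ does not depend on the algorithm, so letting $P\to\infty$ rules out every ratio below $\rho$.
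\end{proof}

\end{document}
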